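\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}{Question}

\newcommand{\nats}{{\mathbb N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\U}{\mathcal{U}}

\journal{}

\begin{document}

\begin{frontmatter}

\title{A short proof of the periodicity theorem for monochromatic factorisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of T.~Brown and of L.~Q.~Zamboni, C.~Wojcik and Zamboni proved that an infinite word $x$ over an arbitrary alphabet is periodic if and only if, however the non-empty finite words are coloured with two colours, $x$ can be cut into pieces of a single colour. We give a proof in a few lines. Colour $u$ according to whether or not $ux$ is lexicographically larger than $x$. A monochromatic factorisation $x=u_1u_2u_3\cdots$ then yields a monotone sequence $x,\ u_1x,\ u_1u_2x,\ldots$ which converges to its own first term. Hence $u_1x=x$.
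\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $\A$ be a non-empty set, finite or infinite. We write $\A^+$ for the set of non-empty finite words over $\A$ and $\A^\nats$ for the set of right-infinite words. A word $x\in\A^\nats$ is \emph{periodic} if $x=u^\omega=uuu\cdots$ for some $u\in\A^+$. Given a colouring $\varphi$ of $\A^+$, a factorisation $x=u_1u_2u_3\cdots$ with all $u_i\in\A^+$ is \emph{$\varphi$-monochromatic} if $\varphi(u_i)$ does not depend on $i$. T.~Brown \cite{B} and L.~Q.~Zamboni \cite{Z} independently raised the following problem.

\begin{question}\label{Q}
If $x\in\A^\nats$ is not periodic, can $\A^+$ be finitely coloured so that no factorisation of $x$ is monochromatic?
\end{question}

The interest of the question comes from Ramsey's theorem, which implies that under any finite colouring some \emph{suffix} of $x$ has a monochromatic factorisation (see \cite{ILZ}). A suitable colouring must therefore exploit the point at which $x$ begins.

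The first results concerned special classes of words. A.~de~Luca, E.~V.~Pribavkina and Zamboni \cite{DPZ} treated, among others, Sturmian words and words which are not uniformly recurrent. V.~Salo and I.~T\"orm\"a \cite{ST} treated aperiodic linearly recurrent words, for factorisations into pieces of increasing lengths. A.~Bernardino, R.~Pacheco and M.~Silva \cite{BPS} treated fixed points of strongly recognizable primitive substitutions. C.~Wojcik and Zamboni \cite{WZ} then settled Question~\ref{Q} in general, with the least possible number of colours:

\begin{thm}[Wojcik--Zamboni]\label{M}
A word $x\in\A^\nats$ is periodic if and only if it has a $\varphi$-monochromatic factorisation for every colouring $\varphi:\A^+\to\{0,1\}$.
\end{thm}

A related characterisation of eventually periodic words, studied by Wojcik \cite{W}, was later proved by M.-R.~Ivan, I.~Leader and Zamboni \cite{ILZ}. Both papers quote Theorem~\ref{M} without reproving it. The argument of \cite{WZ} is the simplest earlier proof known to us.\footnote{All comparisons are with the arXiv version of \cite{WZ}. We have not been able to consult the journal version or its authors' later expositions.} It defines a colouring by four cases from the lexicographic order. It then follows the first mismatch between $x$ and each tail $u_{k+1}u_{k+2}\cdots$ of a monochromatic factorisation, using two lemmas: an induction which determines the colour of $u_1\cdots u_k$, and a monotonicity statement for an auxiliary sequence of lengths.

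In this note we give a direct proof of Theorem~\ref{M} which needs neither lemma. The colouring is that of Wojcik and Zamboni, and the idea of using the lexicographic order is theirs. Our contribution is to notice that their four cases amount to the single comparison of $ux$ with $x$, and that such comparisons can be chained by multiplying on the left. The theorem then follows from one line of inequalities. Left multiplication of lexicographic inequalities is itself a familiar device in the theory of Lyndon words; see for instance the treatment in \cite{DRR} of G.~Bergman's inequalities between $u^\omega$, $(uv)^\omega$ and $v^\omega$.

Section~\ref{S2} contains the complete proof, which relies on no other result. In Section~\ref{S3} we recover from it the ultrafilter form of the theorem given in \cite{WZ}.

\section{Proof of Theorem~\ref{M} \& a finite version}\label{S2}

Fix a total order on $\A$. For distinct $y,z\in\A^\nats$, write $y\prec z$ if $y$ has the smaller letter at the first position where they differ. This is the lexicographic order, a total order on $\A^\nats$. We use two of its basic properties, valid for every finite word $w$:
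\begin{enumerate}
\item[(a)] If $y\preccurlyeq z$, then $wy\preccurlyeq wz$.
\item[(b)] A word lying between two words that begin with $w$ also begins with $w$.
\end{enumerate}
Here (a) holds because a common prefix only shifts the first difference. For (b), an infinite word not beginning with $w$ first differs from $w$ at some position, and this position puts it either below all words beginning with $w$ or above them all.

\begin{proof}[Proof of Theorem~\ref{M}]
If $x=uuu\cdots$, this factorisation is monochromatic for every colouring. For the converse, define
\begin{equation}\label{col}
\varphi(u)=\begin{cases}0&\text{if } ux\preccurlyeq x,\\ 1&\text{if } ux\succ x,\end{cases}
\end{equation}
and let $x=u_1u_2u_3\cdots$ be $\varphi$-monochromatic. If the common colour is $0$, then multiplying each inequality $x\succcurlyeq u_kx$ on the left by $u_1\cdots u_{k-1}$ gives, by (a),
\begin{equation}\label{chain}
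x\ \succcurlyeq\ u_1x\ \succcurlyeq\ u_1u_2x\ \succcurlyeq\ \cdots\ \succcurlyeq\ u_1\cdots u_nx
\end{equation}
for every $n\geq1$. If it is $1$, the same chain holds with the inequalities reversed. Both ends of the chain begin with $u_1\cdots u_n$, so by (b) the word $u_1x$ does too. As $n$ is arbitrary, $u_1x=x$. Hence $x=u_1x=u_1u_1x=\cdots=u_1^\omega$.
\end{proof}

\begin{remark}
For non-periodic $x$, the colouring \eqref{col} agrees with that of \cite{WZ}. If $u$ is not a prefix of $x$, comparing $ux$ with $x$ means comparing $u$ with the prefix of $x$ of the same length. If $x=uy$, it means comparing $x$ with $y$. The two possible outcomes in each situation are the four cases of \cite{WZ}. The auxiliary lengths tracked there are those of the longest common prefixes of $x$ with the terms of \eqref{chain}.
\end{remark}

Since \eqref{chain} involves only finitely many pieces, the proof also bounds how far a monochromatic factorisation of a non-periodic word can be continued. This bound is implicit in the argument of \cite{WZ}.

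\begin{corollary}\label{C}
Let $x\in\A^\nats$ and let $\varphi$ be given by \eqref{col}. If $u_1,\ldots,u_n\in\A^+$ have the same colour and $u_1\cdots u_n$ is a prefix of $x$, then $u_1\cdots u_n$ is a prefix of $u_1^\omega$. In particular, if $x$ is not periodic, it ends before the first position at which $x$ and $u_1^\omega$ differ.
\end{corollary}

\begin{proof}
Put $w=u_1\cdots u_n$. By \eqref{chain} or its reverse, together with (b), $w$ is a prefix of $u_1x$. As $x$ begins with $w$, it follows that $w$ is a prefix of $u_1w$. Iterating, $w$ is a prefix of $u_1^kw$ for every $k\geq 1$, and hence of $u_1^\omega$.
\end{proof}

\section{The ultrafilter form of Theorem~\ref{M}}\label{S3}

Let $\beta\A^+$ be the space of ultrafilters on $\A^+$. Its topology has the basis of closed and open sets $\overline A=\{p: A\in p\}$, where $A\subseteq\A^+$. Its product is defined by declaring that $A\in p\cdot q$ if and only if $\{s:\{t: st\in A\}\in q\}\in p$. This makes $\beta\A^+$ a compact Hausdorff right topological semigroup. By the Ellis--Numakura lemma, every non-empty closed subsemigroup of it contains an idempotent (see \cite{HS} for these facts).

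Say that $x$ \emph{factors over} $A\subseteq\A^+$ if $x=u_1u_2u_3\cdots$ with every $u_i\in A$. Following \cite{WZ}, let $\U(x)$ be the set of all $p\in\beta\A^+$ such that $x$ factors over every member of $p$. The next statement is essentially contained in \cite[Section~3]{WZ}. Our proof of Theorem~\ref{M} gives it with no need to treat periodic and non-periodic words separately.

\begin{thm}\label{UF}
Let $x\in\A^\nats$ and $E=\{u\in\A^+: ux=x\}$. Then $\U(x)=\overline E$. Consequently $\U(x)$ is non-empty if and only if $x$ is periodic, and in that case it is a closed subsemigroup of $\beta\A^+$ and contains an idempotent.
\end{thm}

\begin{proof}
If $E\in p$, then every $A\in p$ contains some $u\in E$, and $x=uuu\cdots$ is a factorisation over $A$. Thus $\overline E\subseteq\U(x)$.

Conversely, let $p\in\U(x)$. One of the three sets
\[
\{u\in\A^+: ux\prec x\},\qquad E,\qquad \{u\in\A^+: ux\succ x\}
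\]
belongs to $p$, since they partition $\A^+$. So $x$ has a factorisation $u_1u_2u_3\cdots$ over that set. This factorisation is monochromatic for \eqref{col}, and the proof of Theorem~\ref{M} gives $u_1\in E$. The set in question is therefore $E$, and $p\in\overline E$.

Now $\overline E$ is closed, and it is non-empty exactly when $E$ is, that is, when $x$ is periodic. Since $E$ is closed under concatenation, $E\in p$ and $E\in q$ imply $E\in p\cdot q$. So $\overline E$, when non-empty, is a closed subsemigroup, and the Ellis--Numakura lemma provides an idempotent.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPS} A.~Bernardino, R.~Pacheco, M.~Silva, Coloring factors of substitutive infinite words, arXiv:1605.09343 (2016).

\bibitem{B} T.~C.~Brown, Colorings of the factors of a word, preprint, Simon Fraser University (2006).

\bibitem{DPZ} A.~de~Luca, E.~V.~Pribavkina, L.~Q.~Zamboni, A coloring problem for infinite words, J. Combin. Theory Ser. A 125 (2014) 306--332.

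\bibitem{DRR} F.~Dolce, A.~Restivo, C.~Reutenauer, On generalized Lyndon words, arXiv:1812.04515 (2018).

\bibitem{HS} N.~Hindman, D.~Strauss, Algebra in the Stone--\v Cech Compactification: Theory and Applications, 2nd ed., de Gruyter, Berlin, 2012.

\bibitem{ILZ} M.-R.~Ivan, I.~Leader, L.~Q.~Zamboni, A Ramsey characterisation of eventually periodic words, arXiv:2010.09081 (2020).

\bibitem{ST} V.~Salo, I.~T\"orm\"a, Factor colorings of linearly recurrent words, arXiv:1504.05821 (2015).

\bibitem{W} C.~Wojcik, On a new conjecture about super-monochromatic factorisations and ultimate periodicity, arXiv:1802.08670 (2018).

\bibitem{WZ} C.~Wojcik, L.~Q.~Zamboni, Monochromatic factorisations of words and periodicity, arXiv:1608.03519 (2016); journal version in Mathematika 64 (2018).

\bibitem{Z} L.~Q.~Zamboni, A note on coloring factors of words, in: Mini-Workshop: Combinatorics on Words, Oberwolfach Report 37/2010.

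\end{thebibliography}

\end{document}
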